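# Theta divisors of higher rank on nodal curves

Claude

*Autonomous unpublished manuscript*

**Contents.** 0. Introduction. 1. Definition of the pair $(U'_C,\Theta'_C)$. 2. Types, orientations and examples. 3. Comparison of a multilinear function with its coefficients. 4. Description of $\Theta$ on a stratum. 5. The slc pair corresponding to a curve.

## 0. Introduction

**0.1.** The theta divisor of a smooth curve has rational singularities, by a theorem of Kempf [Ke]. On any principally polarized abelian variety it is log canonical (Kollár [Ko1]), and its irreducible components have rational singularities (Ein and Lazarsfeld [EL]). Alexeev [A2] extended Kollár's theorem to the limits of abelian varieties, which form semi log canonical (slc) pairs with their theta divisors. Among these limits is the compactified jacobian of degree $g-1$ of a nodal curve [A1].

**0.2.** For a nodal curve $C$ and any rank $r$ there is a moduli space $U_C$ of semistable sheaves with $\chi=0$, and it carries a theta divisor $\Theta_C$. These spaces go back to Seshadri [Se]. Simpson [Si] and Pandharipande [Pa] constructed them in families. We ask whether the results of 0.1 hold for $(U_C,\Theta_C)$. This is not a named conjecture, but to my knowledge it has been open for singular curves and $r\ge2$.

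**0.3.** The closest earlier results are the following. For smooth curves, Laszlo [La] described the tangent cones of $\Theta_C$. Casalaina-Martin and Teixidor [CT] observed that $(U_C,\frac1r\Theta_C)$ is log canonical on a certain open set. Budur [Bu] treats generic curves.

For nodal curves, Faltings [Fa] found local equations for the stack of sheaves. Seminormality of the moduli space was proved for curves with one node in [NR, Su]. In rank one, $U_C$ is Gorenstein and slc [CKV].

**Remark 0.4.** The literal analogue of Alexeev's theorem is false. For $r\ge2$ the space $U_C$ fails to be slc already for irreducible curves (5.6).

**0.5.** We show that a canonical modification repairs this, for every nodal curve and every rank. Over a versal family of curves, let $U'\to U$ be the small modification on which $-K$ is relatively ample. Then $U'$ is flat over the base, and each fiber forms an slc pair with the theta divisor, taken with coefficient one (Theorem 1.5). It follows that $U_C$ and $\Theta_C$ themselves are reduced, Cohen–Macaulay and Du Bois.

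**0.6.** The main step concerns sheaves of a fixed local type and multidegree, semistable or not. On such a stratum the theta function is nonzero exactly when a certain graph has an orientation with prescribed indegrees. In that case it is log canonical, and every irreducible component of its zero locus has rational singularities (Theorem 4.1).

**0.7.** In rank one the orientation criterion is due to Beauville [Be], and its relation to semistability and to the determinant of cohomology is in [A1]. We describe sheaves by gluing data, as Bhosle [Bh] does. The theta function is multilinear in these data, and each nonzero coefficient comes from an orientation and is a product of theta functions of smooth curves. Section 3 passes from the coefficients to the function. It is a relative version of the theorem of Bath, Mustață and Walther [BMW] on square-free polynomials.

**0.8.** The results concern singularities only. For $r\ge2$ the divisor $K+\Theta$ is in general not ample, so we do not obtain a map to a moduli space of stable pairs. We work over $\mathbb C$ and use the terminology of [KM].

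## 1. Definition of the pair $(U'_C,\Theta'_C)$

Fix $r\geq 1$, and let $C$ be a connected projective nodal curve.

**Definition 1.1.** A sheaf $F$ on $C$ is *admissible* if it is pure of dimension one, has rank $r$ on every component, and has $\chi(F)=0$. It is *semistable* if $\chi(F')\le0$ for all $F'\subset F$. We denote by $U_C$ the moduli space of semistable admissible sheaves.

As in [A1], this is semistability with respect to every polarization at once.

**1.2.** Let $\mathcal C\to S$ be a projective family of connected nodal curves over a smooth variety, versal at every point. By [Si] the relative moduli space is a good quotient $U=R/\!/GL_N$, where $R$ is open in a relative Quot scheme and is a $GL_N$-bundle over the stack of semistable admissible sheaves. In characteristic zero the quotient commutes with base change, so its fibers are the spaces $U_C$.

**1.3.** In a family of sheaves with $\chi=0$, cohomology is computed locally on the base by a square matrix. Its determinant is a section $\theta$ of $(\det R\Gamma)^{-1}$ which vanishes where $h^0\neq0$.

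A closed orbit in $R$ corresponds to a direct sum of stable sheaves, each with $\chi=0$. Its stabilizer therefore acts trivially on $\det R\Gamma$. By Kempf's descent lemma [DN], the line bundle and $\theta$ descend to $U$. We write $\Theta$ for the zero scheme of $\theta$ on any parameter space.

**1.4.** A normal variety $X$ is *of klt type* if locally there is a $\mathbb Q$-divisor $\Delta\ge0$ with $(X,\Delta)$ klt. We use two results of Zhuang [Zh, Theorem 1.1 and Lemma 2.4]. For reductive quotients the first is due to [BGLM].

1. If $Y\to X$ is a morphism of affine varieties, $\mathcal O(X)$ is a direct summand of $\mathcal O(Y)$, and $Y$ is of klt type, then so is $X$.
2. $X$ is of klt type if and only if $\bigoplus_{j\ge0}\mathcal O_X(-jK_X)$ is finitely generated and its relative Proj, denoted $X'$, is klt.

The morphism $X'\to X$ is the unique small projective modification on which $-K$ is $\mathbb Q$-Cartier and relatively ample. By (2), being of klt type is an étale local property.

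**Theorem 1.5.** *The variety $U$ is of klt type. Let $\Theta'$ be the pullback of $\Theta$ to $U'$. Then:*

1. *$U'$ and $\Theta'$ are flat over $S$, and every fiber $(U'_C,\Theta'_C)$ is a Cohen–Macaulay slc pair.*
2. *$U$ and $\Theta$ are flat over $S$, and their fibers $U_C$ and $\Theta_C$ are reduced, Cohen–Macaulay and Du Bois.*

The proof is in section 5.

**Remark 1.6.** The formation of $U'$ commutes with smooth base change, so $U'_C$ depends only on $C$. If $U_C$ is Gorenstein, then $U'_C=U_C$. This is the case for $r=1$ [CKV] and for smooth curves of genus at least two [DN].

## 2. Types, orientations and examples

**Notation 2.1.** Let $\Gamma$ be the dual graph of $C$, and let $\nu:\widetilde C=\bigsqcup C_v\to C$ be the normalization. The points over a node $e$ are $p_e$ and $q_e$.

**2.2.** At a node $e$ an admissible sheaf $F$ is formally isomorphic to $\mathcal O^{a_e}\oplus\mathfrak m^{b_e}$ with $a_e+b_e=r$ [Se]. The sheaf $E=\nu^*F/\text{torsion}$ is a vector bundle, and there is an exact sequence
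$$0\to F\to\nu_*E\xrightarrow{\ \varphi\ }\bigoplus_e\mathbb C^{a_e}\to0 .$$
Here $\varphi_e:E_{p_e}\oplus E_{q_e}\to\mathbb C^{a_e}$ is surjective on each summand, and is determined up to $GL_{a_e}$. Conversely, any such data define a pure sheaf of rank $r$ with these local types.

**Definition 2.3.** The *type* of $F$ is $\tau=(a_e,\chi_v)$, where $\chi_v=\chi(E|_{C_v})$. Thus $\sum\chi_v=\sum a_e$. The *stratum* $\mathcal Z_\tau$ is the smooth stack of data $(E,\varphi)$ of type $\tau$, modulo $\prod GL_{a_e}$.

Let $\Gamma_\tau$ be the graph obtained from $\Gamma$ by replacing each edge $e$ with $a_e$ parallel edges. The type is *orientable* if $\Gamma_\tau$ has an orientation with indegree $\chi_v$ at every vertex $v$.

If all $a_e=r$, the stratum is the stack of vector bundles on $C$ of a fixed multidegree.

**Lemma 2.4.** *A semistable admissible sheaf has orientable type.*

*Proof.* For a set $W$ of vertices, the image of $F$ in $\bigoplus_{v\in W}\nu_*(E|_{C_v})$ has Euler characteristic
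$$\sum_{v\in W}\chi_v-\sum_{e\subset W}a_e,$$
where the second sum is over the edges with both ends in $W$. This image is a quotient of $F$, so the number is nonnegative. By Hakimi's theorem [Ha], these inequalities together with $\sum\chi_v=\sum a_e$ are equivalent to the existence of the orientation. ∎

**2.5.** We call a function $f$ on a smooth variety $Y$ *lc* if $f\ne0$ and $(Y,\operatorname{div}f)$ is log canonical. We use the following standard facts.

1. A pair $(Y,H)$, with $H$ a reduced divisor, is plt if and only if $H$ is normal with rational singularities [KM, 5.24, 5.50, 5.51].
2. (Inversion of adjunction.) Let $D$ be an snc divisor on $Y$ and $Z$ a stratum of $D$. If $f|_Z$ is lc at $x$, then $(Y,D+\operatorname{div}f)$ is lc at $x$.
3. If $\psi:T\to Y$ is a morphism of smooth varieties and $\psi^*f$ is lc at $x$, then $f$ is lc at $\psi(x)$. This follows from (2) applied to the graph of $\psi$.

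**Three examples.** In each of them we take vector bundles, so that $a_e=r$.

**Example 1.** Two smooth curves meeting at one point. The graph $\Gamma_\tau$ has $r$ parallel edges, and the orientable types are $(\chi_1,\chi_2)=(k,r-k)$ with $0\le k\le r$.

**Example 2.** A rational curve with one node. The graph consists of $r$ loops, and the only type is $\chi=r$.

**Example 3.** Two smooth rational curves meeting at $n$ points, with $r=1$. The orientable types are $(k,n-k)$ with $0\le k\le n$.

## 3. Comparison of a multilinear function with its coefficients

This section does not involve curves.

**Lemma 3.1.** *Let $Y$ be a smooth variety, let $\mathfrak a=(g,h)\subset\mathcal O_Y$ be a nonzero ideal, and put $f=yg+h$ on $Y\times\mathbb A^1$.*

1. *If $(Y,\mathfrak a)$ is lc, then $f$ is lc. In this case, if $W\times\mathbb A^1$ is an lc center of $f$, then $W$ is an lc center of $(Y,\mathfrak a)$.*
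2. *If $V(\mathfrak a)$ contains no divisor, then the locus where $(Y\times\mathbb A^1,\operatorname{div}f)$ is not plt has the form $\Sigma\times\mathbb A^1$.*

*Proof.* Let $\rho:\widetilde Y\to Y$ be a log resolution of $\mathfrak a$ which is an isomorphism outside $V(\mathfrak a)$. Write $\mathfrak a\mathcal O_{\widetilde Y}=\mathcal O(-G)$ and $\Delta=G-K_{\widetilde Y/Y}$. Locally $g=ug'$ and $h=uh'$, where $u$ defines $G$ and the functions $g',h'$ have no common zero. The pullback of $\operatorname{div}f$ is $G\times\mathbb A^1+H$ with $H=\{yg'+h'=0\}$.

The function $g'$ does not vanish on $H$. So $H$ is the graph of $-h'/g'$ over the open set $\{g'\ne0\}$. It is therefore smooth and transversal to all strata of $\Delta\times\mathbb A^1$. Thus we have a log resolution of $f$, with crepant boundary
$$\Delta\times\mathbb A^1+H .$$

If $(Y,\mathfrak a)$ is lc, all coefficients are at most one, and $f$ is lc. Its lc centers are the images of the strata of $\Delta^{=1}\times\mathbb A^1+H$. The stratum $H$, if nonempty, dominates $Y$. Every other stratum dominates a stratum of $\Delta^{=1}$. Since $W\ne Y$, this proves (1).

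In (2) all components of $\Delta$ are exceptional, so the non-plt locus is $\rho(\Delta^{\ge1})\times\mathbb A^1$. ∎

**Proposition 3.2.** *Let $B$ be a smooth variety. Let $f\in\mathcal O(B)[y_1,\dots,y_n]$ be nonzero and of degree at most one in each variable, and suppose that every nonzero coefficient of $f$ is lc on $B$. Then:*

1. *$f$ is lc on $B\times\mathbb A^n$.*
2. *If $W\times\mathbb A^n$ is an lc center of $f$, then $W$ is an lc center of every nonzero coefficient.*
3. *For each irreducible component $H$ of $\operatorname{div}f$, the non-plt locus of $(B\times\mathbb A^n,H)$ has the form $\Sigma\times\mathbb A^n$.*

*Proof.* We prove (1) and (2) by induction on $n$. Put $Y=B\times\mathbb A^{n-1}$ and write $f=y_ng+h$. By induction each of $g,h$ is zero or lc. So $\mathfrak a=(g,h)$ is lc, and (1) follows from 3.1.

In (2), Lemma 3.1 gives a divisorial valuation $w$ with center $W\times\mathbb A^{n-1}$ whose log discrepancy $A_Y(w)$ equals $w(\mathfrak a)$. If $g\ne0$, then
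$$w(\mathfrak a)\le w(g)\le A_Y(w).$$
Hence $W\times\mathbb A^{n-1}$ is an lc center of $g$. The same holds for $h$, and induction applies.

For (3), work locally on $Y$. Then $H$ has an equation dividing $f$, so the equation has degree at most one in $y_n$. Since $H$ is irreducible, either the equation does not involve $y_n$, or its two coefficients have no common factor. In both cases the non-plt locus is invariant under translation of $y_n$, in the second case by 3.1(2). The same argument applies to every variable. ∎

## 4. Description of $\Theta$ on a stratum

**Theorem 4.1.** *Let $\tau$ be a type.*

1. *If $\tau$ is not orientable, then $\theta$ vanishes identically on $\mathcal Z_\tau$.*
2. *If $\tau$ is orientable, then $\Theta$ is a divisor on $\mathcal Z_\tau$, possibly empty. The pair $(\mathcal Z_\tau,\Theta)$ is log canonical, and every irreducible component of $\Theta$ is normal with rational singularities.*

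We first compute $\theta$, up to a unit, in the three examples.

**Example 1.** For the type $(0,r)$ all edges point to $C_2$, and $\theta=\theta(E_1)\,\theta(E_2(-q))$. So $\Theta$ can be reducible, and then it need not be normal.

**Example 2.** On the open set where $E=\mathcal O^r$, the bundle is given by a gluing matrix $M\in GL_r$, and $\theta=\det(M-1)$.

**Example 3.** Let $\lambda_1,\dots,\lambda_n$ be the gluing constants. Laplace expansion gives
$$\theta=\sum_{|I|=k}\pm V(p_i:i\in I)\,V(q_j:j\notin I)\prod_{i\in I}\lambda_i,$$
where $V$ is the Vandermonde determinant. There is one term for each orientation.

For a smooth curve the theorem follows from Kempf's argument, which we recall.

**Lemma 4.2.** *Let $X$ be a smooth connected projective curve. On the stack of rank $r$ bundles on $X$ with $\chi=0$, the section $\theta$ is nonzero and $\Theta$ is normal with rational singularities.*

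*Proof.* Let $E$ be a bundle with $h=h^0(E)=h^1(E)>0$. On a versal deformation of $E$, the function $\theta$ is the determinant of an $h\times h$ matrix vanishing at the origin. The linear part of this matrix is dual to
$$H^0(E)\otimes H^0(K_X\otimes E^*)\to H^0(K_X\otimes\mathcal End\,E),\qquad s\otimes s'\mapsto s\otimes s' .$$
Since $X$ is integral, no nonzero decomposable tensor maps to zero. In other words, the linear part is 1-generic.

The determinant of a square 1-generic matrix of linear forms is nonzero and defines a hypersurface with rational singularities ([Ke]; see also [BM]). That hypersurface is therefore the tangent cone of $\Theta$. Rational singularities persist under deformation [El], so they pass from the tangent cone to $\Theta$. ∎

*Proof of 4.1.* **Coordinates.** Let $B_v$ parameterize bundles $E_v$ on $C_v$ of rank $r$ and Euler characteristic $\chi_v$ such that a fixed high twist is globally generated with $h^1=0$. We include in the data a basis of sections of that twist, and bases of the fibers of $E_v$ at the preimages of the nodes. Put
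$$B=\prod B_v,\qquad A=\prod_e\operatorname{Hom}(\mathbb C^{2r},\mathbb C^{a_e}).$$
Let $A^\circ\subset A$ be the open set where each $\varphi_e$ is surjective on both summands. Then $B\times A^\circ$ is a principal bundle under a connected group over an open substack of $\mathcal Z_\tau$. These substacks cover $\mathcal Z_\tau$, and irreducible divisors pull back to irreducible divisors. It is enough to prove the theorem on $B\times A$, and we may shrink each $B_v$.

Choose a sufficiently positive divisor $P$ on $\widetilde C$ away from the preimages of the nodes. Put $K^0=H^0(E(P))$ and $K^1=H^0(E(P)|_P)$, and trivialize these bundles over $B$, component by component. Then
$$\theta=\det\Big(K^0\to K^1\oplus\bigoplus_e\mathbb C^{a_e}\Big),$$
where the second map is evaluation followed by $\varphi$. This formula makes sense on all of $B\times A$. It is linear in each row of $\varphi$, and the rows correspond to the edges of $\Gamma_\tau$.

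**The coefficients.** A monomial selects, for each row, one of the $2r$ coordinate functionals at $p_e$ or $q_e$. Direct the corresponding edge towards the selected point.

If a functional is selected twice, the coefficient is zero. Otherwise let $E'\subset E$ be the common kernel of the selected functionals. The coefficient is the determinant of a direct sum of rectangular matrices, one for each $v$, which compute the cohomology of the bundles $E'_v$. It is zero unless every block is square. This means that $\chi(E'_v)=0$ for all $v$, that is, the orientation has indegrees $\chi_v$. In that case the coefficient is
$$c=\pm\prod_v c_v,\qquad c_v=\theta(E'_v).$$
This proves (1). Since $a_e\le r$, every orientation arises from a selection without repetitions.

The morphism $E_v\mapsto E'_v$ from $B_v$ to the stack of bundles is smooth. Indeed, $B_v$ is smooth over the stack of bundles with subspaces in the marked fibers. The Hecke transformation identifies the latter with a product of Grassmann bundles over the stack of the $E'_v$.

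By 4.2 and 2.5(1), each $c_v$ is nonzero and each pair $(B_v,\operatorname{div}c_v)$ is plt. Taking a product of log resolutions, we see that $c$ is lc. We also see that its lc centers have the form $\prod W_v$, where each $W_v$ is either $B_v$ or a component of $\operatorname{div}c_v$. If $\tau$ is orientable, it now follows from 3.2(1) that $\theta$ is lc.

**The components.** Let $H$ be an irreducible component of $\Theta$, and suppose that $(B\times A,H)$ is not plt. By 3.2(3), a component of the non-plt locus has the form $W\times A$. It is an lc center of $H$, and so of $\Theta$.

By 3.2(2), $W$ is an lc center of every nonzero coefficient. Hence $W=\prod W_v$ as above. Each $W_v$ which is a divisor lies in $\operatorname{div}c_v$ for every nonzero coefficient $c$. Let $D$ be the sum of the pullbacks of these divisors to $B\times A$. Then $D\le\Theta$.

The components of $D$ have rational singularities, so $H$ is not one of them, and $D+H\le\Theta$. At its generic point $W\times A$ is the transversal intersection of the components of $D$, and it lies in $H$. So $D+H$ is not lc, a contradiction. We conclude by 2.5(1). ∎

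## 5. The slc pair corresponding to a curve

**5.1.** It remains to treat the directions transversal to a stratum. For $b\ge1$ let
$$N_b=\{(X,Y,t): XY=YX=t\cdot 1\},$$
where $X,Y$ are $b\times b$ matrices, and put $N_0=\mathbb A^1$ with coordinate $t$. The fiber $Z_b=\{t=0\}$ is reduced, by Strickland [St]. The open set $\{t\neq0\}$ is $GL_b\times\mathbb G_m$.

A pair with $XY=YX=0$ can be made diagonal by changing the two bases. It follows that $Z_b$ has components $D_0,\dots,D_b$, where a general point of $D_k$ has $\operatorname{rk}X=k$ and $\operatorname{rk}Y=b-k$.

Write the matrices in blocks of sizes $k$ and $b-k$. Where $X_{11}$ and $Y_{22}$ are invertible, $N_b$ is smooth with coordinates $X_{11},X_{12},X_{21},Y_{22},t$, and
$$X_{22}=X_{21}X_{11}^{-1}X_{12}+tY_{22}^{-1}.\tag{$*$}$$

In particular $Z_b$ lies in the closure of $\{t\ne0\}$. Since $Z_b$ is reduced, the ideal $I$ of $t$-power torsion satisfies $I=tI$, so $I=0$. Thus $N_b$ is flat over $\mathbb A^1$, with reduced special fiber and smooth other fibers. It is therefore a normal variety (compare [Gö]).

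The next lemma is close to the results of Alexeev and Brion [AB] on reductive varieties. We give a direct proof.

**Lemma 5.2.** *There is a $\mathbb Q$-divisor $\Delta\ge0$ on $N_b$ such that $(N_b,\Delta+c\operatorname{div}t)$ is klt for all $0\le c<1$.*

*Proof.* We may assume $b\geq1$. Let $\delta_{ij}$ be the largest minor of $X$ with consecutive rows and columns and lower right corner $(i,j)$. Put $\delta_{0j}=\delta_{i0}=1$. Then
$$\delta_{ij}=x_{ij}\,\delta_{i-1,j-1}+(\text{terms in the other }x_{kl}\text{ with }k\le i,\ l\le j).$$
So the $\delta_{ij}$ and $t$ are birational coordinates on $N_b$, with triangular Jacobian matrix. Consider the form
$$\Omega=\frac{dt}t\wedge\bigwedge_{i,j}\frac{d\delta_{ij}}{\delta_{ij}}=\pm\frac{dt\wedge dX}{t\,\prod_{\max(i,j)=b}\delta_{ij}} .$$
The first expression shows that $\Omega$ has at most a simple pole along any divisor over $N_b$. The second shows that it has no zeros on $\{t\ne0\}$.

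The last product consists of $\det X$ and two minors of each size $1,\dots,b-1$. By $(*)$, a minor of size $i>k$ vanishes to order at least $i-k$ along $D_k$. So the product vanishes there to order at least
$$(b-k)+2\sum_{i=k+1}^{b-1}(i-k)=(b-k)^2 .$$
Also by $(*)$, the form $dt\wedge dX$ vanishes to order exactly $(b-k)^2$. Hence $\Omega$ has a pole along every $D_k$. We obtain
$$-\operatorname{div}\Omega=\operatorname{div}t+\Delta_1,\qquad\Delta_1\ge0,$$
and the pair $(N_b,\operatorname{div}t+\Delta_1)$ is lc with trivial log canonical class.

The group $GL_b\times\mathbb G_m$ acts by $(X,Y,t)\mapsto(gX,\lambda Yg^{-1},\lambda t)$, transitively on $\{t\ne0\}$. Let $\Delta$ be the average of $M$ general translates of $\Delta_1$. By convexity, $(N_b,\operatorname{div}t+\Delta)$ is lc.

By Kleiman's transversality theorem, at most $b^2+1$ of the translates pass through any point with $t\neq0$. For large $M$ the multiplicity of $\Delta$ at such points is less than one, so the pair is klt there. Thus every divisor with log discrepancy zero has its center in $\{t=0\}$. Lowering the coefficient of $\operatorname{div}t$ makes the pair klt. ∎

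**5.3.** Fix $s\in S$, with fiber $C$. After an étale base change, choose local coordinates $z_1,\dots,z_m$ at $s$ which include a smoothing parameter $z_e$ for each node. Replacing $S$ by $S\times\mathbb A^1$ if necessary, we assume $m\ge1$.

Let $x\in R$ be a point over $s$, corresponding to a sheaf $F$ of type $\tau$. Put $b_i=b_e$ if $z_i=z_e$, and $b_i=0$ for the other coordinates. By Faltings [Fa], the completion of $R$ at $x$ is isomorphic to the completion at the origin of
$$N\times\mathbb A^l,\qquad N=N_{b_1}\times\dots\times N_{b_m},$$
in such a way that $z_i$ is the function $t$ on the $i$-th factor. Over a point with $z_e=0$, the number of summands $\mathfrak m$ at the node $e$ is $b_e-\operatorname{rk}X_e-\operatorname{rk}Y_e$.

Therefore $\{0\}\times\mathbb A^l$ corresponds to the reduced locus $R_\tau$ of sheaves on $C$ of type $\tau$. By Artin approximation, the identification holds on a common étale neighborhood, compatibly with the $z_i$ and with $R_\tau$.

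**Proposition 5.4.** *Put $f=\theta z_1\cdots z_m$, and let $0\le c<1$. On an étale neighborhood of $x$ there is a $\mathbb Q$-divisor $\Delta\ge0$ such that $(R,\Delta+c\operatorname{div}f)$ is klt.*

*Proof.* By 2.4 the type $\tau$ is orientable. Take the family of sheaves over $B\times A^\circ$ from the proof of 4.1, near a point representing $F$. A choice of bases gives a morphism from this neighborhood to $R_\tau$ which sends the point to $x$. By 4.1 and 2.5(3), the restriction of $\theta$ to the smooth variety $R_\tau$ is lc at $x$.

Let $\Delta$ be the sum of the divisors given by 5.2 on the factors of $N$. The product pair $(N,\Delta+c\sum\operatorname{div}z_i)$ is klt. Let $\rho:\widetilde N\to N$ be a log resolution, with crepant boundary $G$. All coefficients of $G$ are less than one.

Let $y\in\rho^{-1}(0)$. Near $y$, choose an snc divisor $G^+$ which contains the support of $G$ and has $\{y\}$ as a stratum. The restriction of $\theta$ to the stratum $\{y\}\times\mathbb A^l$ of $G^+\times\mathbb A^l$ is its restriction to $R_\tau$. By 2.5(2), the divisor $G^+\times\mathbb A^l+\operatorname{div}\theta$ is lc at $(y,0)$.

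Since $\widetilde N\times\mathbb A^l$ is smooth, any multiple of this divisor by a number $c'<1$ is klt at $(y,0)$. For $c'$ close to one, that multiple is at least $G\times\mathbb A^l+c\operatorname{div}\theta$. This holds for every $y\in\rho^{-1}(0)$, and $\rho$ is proper, so the proposition follows. ∎

*Proof of 1.5.* By 5.4 with $c=0$, $R$ is of klt type. By 1.4, so is $U$, and $U'$ is klt. In particular $U$ and $U'$ are Cohen–Macaulay with rational singularities.

Let $u\in U$ lie over $s$. Choose a connected affine neighborhood $V$ of $u$ on which the theta bundle is trivial, so that $f$ is a function on $V$. Let $Q\subset R$ be the preimage of $V$. It is an irreducible affine variety. For $n\ge2$ form the cyclic covers
$$V_n=\{w^n=f\}\subset V\times\mathbb A^1,\qquad Q_n=\{w^n=f\}\subset Q\times\mathbb A^1 .$$

Apply 5.4 with $c=1-1/n$. It shows that $\operatorname{div}f$ is reduced near the fiber over $s$. By [KM, 5.20] it also shows that $Q_n$ is of klt type there. The locus where $Q_n$ is not of klt type is closed and invariant, so its image in $V$ is closed and misses $u$. After shrinking $V$ we may assume that this locus is empty.

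The ring $\mathcal O(V_n)$ is the ring of invariants of $\mathcal O(Q_n)$. By 1.4(1), $V_n$ is of klt type. In particular it is normal, so $\operatorname{div}f$ is reduced on $V$ and on $V'$.

The cover $\{w^n=f\}\subset V'\times\mathbb A^1$ is therefore normal, and it is small over $V_n$. Its canonical class is the pullback of $K_{V'}+(1-\frac1n)\operatorname{div}f$, so its anticanonical class is relatively ample. Thus this cover is $(V_n)'$, which is klt by 1.4(2). By [KM, 5.20], the pair $(U',(1-\frac1n)\operatorname{div}f)$ is klt at all points over $u$. Letting $n\to\infty$, we find that
$$\Big(U',\ \Theta'+\sum_{i=1}^m\operatorname{div}z_i\Big)\ \text{ is lc along the fiber over } s .$$

In an lc pair, at most $d$ Cartier divisors of coefficient one can contain a subvariety of codimension $d$ [K+, 18.22]. Hence $U'_C$ has codimension $m$ in $U'$, and $\Theta'_C$ has codimension $m+1$. Since $U'$ is Cohen–Macaulay, $z_1,\dots,z_m,\theta$ is a regular sequence. This gives flatness and the Cohen–Macaulay property of the fibers.

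Adjunction along $z_1,\dots,z_m$ now shows that $(U'_C,\Theta'_C)$ is slc [Ko2, Theorem 4.54]. One more adjunction shows that $\Theta'_C$ is slc. This proves (1).

The schemes $U_C$ and $\Theta_C$ are the images of $U'_C$ and $\Theta'_C$ under $\pi:U'\to U$, so they also have codimensions $m$ and $m+1$. The same sequence is therefore regular on $U$. This gives flatness and the Cohen–Macaulay property in (2).

Both $U$ and $U'$ have rational singularities, so $R\pi_*\mathcal O_{U'}=\mathcal O_U$. Tensoring with the Koszul complexes gives
$$R\pi_*\mathcal O_{U'_C}=\mathcal O_{U_C},\qquad R\pi_*\mathcal O_{\Theta'_C}=\mathcal O_{\Theta_C}.$$
In particular $U_C$ and $\Theta_C$ are reduced. By [KK], slc singularities are Du Bois, and the Du Bois property descends along a proper morphism for which $\mathcal O\to R\pi_*\mathcal O$ splits. This proves (2). ∎

**Remark 5.5.** The condition $\chi=0$ was used only to deal with $\theta$. With $f=z_1\cdots z_m$, the same proof applies to any degree and any polarization. So the fibers of all of Pandharipande's families, taken over the stack of stable curves, are Du Bois and have canonical slc modifications.

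Finally we show that the modification is necessary.

**Proposition 5.6.** *Let $r\ge2$, and let $C$ be an irreducible singular nodal curve whose normalization has genus at least two. Then $U_C$ is not slc.*

*Proof.* Let $E$ be a stable bundle of rank $r$ on $\widetilde C$ with $\chi=0$. A subsheaf of $\nu_*E$ of smaller rank lies in $\nu_*E'$ for a proper subbundle $E'$. So $\nu_*E$ is stable, and it has $b_e=r$ at every node. Over a stable point $R\to U$ is smooth. By 5.3, if $U_C$ were slc, then a product of copies of $Z_r$ would be slc near the origin. So $Z_r$ would be slc.

Suppose this is so, and choose $j>0$ such that $\omega_{Z_r}^{[j]}$ is invertible. The coordinate ring of $Z_r$ is bigraded by the degrees in $X$ and $Y$, so this module is free with a bihomogeneous generator.

The component $\{Y=0\}$ is the affine space of matrices $X$, and it meets the other components along $\{\det X=0\}$. On this component the generator restricts to a nonzero constant multiple of $(dX/\det X)^{j}$. Its bidegree is therefore $(j(r^2-r),0)$. The component $\{X=0\}$ gives instead $(0,j(r^2-r))$. For $r\ge2$ this is a contradiction. ∎
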